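\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\def\H{{\mathcal H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{The Coarea Inequality for Every Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coarea inequality bounds the size of almost every fiber of a Lipschitz map. We show that for a typical map it bounds the size of every fiber. In Euclidean spaces we prove a maximal coarea inequality for polynomial perturbations of bounded degree, in the full range of dimensions. On an arbitrary metric space $X$, all fibers of a prevalent Lipschitz map into $\R^m$ have Hausdorff dimension at most $\max\{\dim X-m,0\}$, and this is sharp for every compact $X$. The corresponding statement for Hausdorff measures holds when the packing dimension is finite, and fails in general. We also obtain a slicing theorem in which all fibers over an open set of full measure have exactly the expected dimension.
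\end{abstract}

\maketitle

\section{Introduction}

If $X$ is a metric space, $E\subset X$, $s\geq m$, and $f:X\to\R^m$ is Lipschitz, then the \emph{coarea inequality}, or \emph{Eilenberg inequality}, states that
\begin{equation}\label{eil}
\int^*_{\R^m}\H^{s-m}(E\cap f^{-1}(y))\,dy\leq C(s,m)(\Lip f)^m\,\H^s(E).
\end{equation}
See \cite{EH} for its history and for a proof with arbitrary metric targets. It follows that if $\H^s(E)$ is zero or finite, then so is the $\H^{s-m}$ measure of almost every fiber. The inequality gives no information about a particular fiber. Our purpose is to remove the exceptional set of values $y$ when $f$ is typical. We begin with Euclidean spaces.

\begin{theorem}\label{A}
Let $m,n\in\mathbb N$, $m<s\leq n$, and
$$
d=2\Big\lfloor \frac{m}{\min\{s-m,4\}}\Big\rfloor+1 .
$$
Let $\cP_d$ be the space of polynomial maps $\R^n\to\R^m$ of degree at most $d$. There is $p=p(n,m,s)<\infty$ such that for every Lipschitz map $g:[0,1]^n\to\R^m$ and every set $E\subset[0,1]^n$,
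\begin{equation}\label{max}
\int^*_{\{P\in\cP_d:\,|P|\leq1\}}\ \sup_{y\in\R^m}\H^{s-m}_\infty\big(E\cap (g+P)^{-1}(y)\big)^p\,dP\leq C\,\H^s_\infty(E),
\end{equation}
where $C$ depends only on $n,m,s$ and $\|g\|_\infty+\Lip g$.

Moreover, if $\H^s(E)$ is zero (respectively, $\sigma$-finite), then for almost every $P\in\cP_d$ and \emph{every} $y\in\R^m$, the set $E\cap(g+P)^{-1}(y)$ has zero (respectively, $\sigma$-finite) measure $\H^{s-m}$.
\end{theorem}

The range $s>m$ is the largest possible: for $s=m$ the conclusion about null sets would say that all fibers are empty. We do not claim that $d$ and $p$ are optimal.

In a metric space there are no polynomials, and we express ``almost every map'' by prevalence in the Banach space $\Lip(X,\R^m)$ of bounded Lipschitz maps, see Section~\ref{prev}. The Hausdorff dimension is denoted by $\dim$.

\begin{theorem}\label{B}
Let $X$ be any metric space, $E\subset X$ and $m\in\mathbb N$. A prevalent $f\in\Lip(X,\R^m)$ has the following properties.
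\begin{itemize}
\item[(a)] For every $y\in\R^m$, $\dim(E\cap f^{-1}(y))\leq\max\{\dim E-m,0\}$.
\item[(b)] If $E$ has finite packing dimension, $s>m$ is given, and $\H^s(E)$ is zero (respectively, $\sigma$-finite), then $\H^{s-m}(E\cap f^{-1}(y))$ is zero (respectively, $\sigma$-finite) for every $y\in\R^m$.
\item[(c)] If $E$ is compact and $0\leq t<\dim E-m$, then $\dim(E\cap f^{-1}(y))>t$ for all $y$ in some non-empty open set.
\end{itemize}
\end{theorem}

For instance, if $\dim X<m+1$, then all fibers of a prevalent Lipschitz map $X\to\R^m$ are totally disconnected. Part (b) applies to all subsets of doubling spaces. In contrast with \eqref{eil}, it does need an assumption on the space.

\begin{theorem}\label{C}
For every $s>1$ there is a compact metric space $X$ with $\H^s(X)=0$, and a non-empty open subset of $\Lip(X,\R)$ in which every function has a level set of positive measure $\H^{s-1}$.
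\end{theorem}

For Euclidean sets of finite measure the upper and lower bounds match over an open set of values.

\begin{theorem}\label{D}
Let $X\subset\R^n$ be compact, $s>m$, and $0<\H^s(X)<\infty$. For a prevalent $f\in\Lip(X,\R^m)$ all fibers have $\sigma$-finite measure $\H^{s-m}$, and there is an open set $U\subset\R^m$ such that $\H^s(X\setminus f^{-1}(U))=0$ and
$$
\dim f^{-1}(y)=s-m\qquad\text{for every }y\in U.
$$
\end{theorem}

The proof uses only polynomial perturbations, so it applies equally to prevalent $C^\infty$ maps. If $(X,\dist)$ is doubling and $0<\alpha<1$, then $(X,\dist^\alpha)$ embeds bi-Lipschitzly into some $\R^n$ \cite{As}. Thus Theorem~\ref{D} gives

\begin{corollary}\label{H}
Let $X$ be a compact doubling metric space, $0<\alpha<1$, $s>\alpha m$ and $0<\H^s(X)<\infty$. For a prevalent $\alpha$-H\"older map $f:X\to\R^m$, all fibers have $\sigma$-finite measure $\H^{s-\alpha m}$, and all fibers over an open set $U$ with $\H^s(X\setminus f^{-1}(U))=0$ have dimension $s-\alpha m$.
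\end{corollary}

Let us compare these statements with earlier work. The slicing theorem of Marstrand \cite{M54}, extended by Mattila \cite[Chapter~10]{Ma}, describes almost every fiber of almost every orthogonal projection. Its nonlinear versions \cite{Or,Bu,GPPP} provide large fibers over sets of values of positive measure. The usual way to control all fibers at once is to show that the projected measure has a continuous density. For $s$-dimensional Frostman measures this is true in almost every direction if $s>2m$, by Falconer and O'Neil \cite{FO} and Peres and Schlag \cite{PS}. For smaller $s$, linear maps can fail. A planar Besicovitch set is null and contains a segment in every direction, and planar sets of dimension $s\in(1,2)$ may have lines of excessive dimension in almost every direction \cite{DOW}. In the plane, Theorem~\ref{A} shows that these exceptions disappear for cubic polynomials if $s>3/2$, and for polynomials of some fixed degree for every $s>1$.

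Eilenberg's original inequality \cite{Ei} concerned the distance to a point. For this function and $s=n$, a statement about all fibers is a celebrated theorem of Stein \cite{St} for $n\geq3$, and of Bourgain \cite{B86} and Marstrand \cite{M87} for $n=2$: for almost every $x$, a given null set meets every sphere centered at $x$ in a set of zero area. Sharp estimates for general families of smooth plane curves are due to Zahl \cite{Za}. Theorem~\ref{A} is a result of this kind in every codimension and every real dimension, and the map $g$ is only Lipschitz. It uses more parameters than the theorems about spheres and does not contain them. Shmerkin and Suomala \cite{SS} control all slices of \emph{random} sets, whereas our set $E$ is arbitrary.

For prevalent continuous functions on $[0,1]$, Balka, Darji and Elekes \cite{BDE} proved that all level sets over an open set of full occupation measure have dimension one, and they asked about the H\"older case \cite[Problem~9.2]{BDE}. Anttila, B\'ar\'any and K\"aenm\"aki \cite{ABK} showed that a prevalent $\alpha$-H\"older function on $[0,1]$ has level sets of dimension $1-\alpha$ over a set of positive measure. For $\alpha<1/2$, which corresponds to $s>2m$, they also bounded the upper box dimension of every level set. Corollary~\ref{H} is the H\"older analogue of the theorem of \cite{BDE}, for all $\alpha$. Finally, Keleti, M\'ath\'e and Zindulka \cite{KMZ} proved that a compact metric space of dimension greater than $m$ has some Lipschitz image with interior in $\R^m$. By Theorem~\ref{B}(c), a prevalent Lipschitz image has this property.

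The proofs do not try to bound the density of a projected measure. Instead, we show that for every value $y$ and every scale, the passage to the next scale is harmless outside a bounded number of small regions. These regions depend on $y$, but their number does not, so they can be discarded at a small cost in Hausdorff content. The reason is that a random polynomial behaves almost independently in $k$ separated regions. The use of separated regions is inspired by Bourgain and Guth \cite{BG}, the moment computation by the theory of local times \cite{GH}, and the removal of a bad part of a measure by \cite{GIOW}.

Section~\ref{S2} collects the tools, and Section~\ref{S3} contains the main estimate at a single scale. Theorem~\ref{A} is proved in Section~\ref{S4}, and parts (a) and (b) of Theorem~\ref{B} in Section~\ref{S5}. The lower bounds, Theorem~\ref{B}(c) and Theorem~\ref{D}, are in Section~\ref{S6}. Section~\ref{S7} is devoted to Theorem~\ref{C}.

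\subsection{Notation}
Balls $B(x,r)$ are closed and $\delta_j=2^{-j}$. The content $\H^s_\delta(E)$, $0<\delta\leq\infty$, is the infimum of $\sum(\diam A_i)^s$ over countable coverings by sets of diameter at most $\delta$. Normalizing constants play no role. The upper integral is $\int^*$. A space of polynomials carries the Euclidean norm and the Lebesgue measure of the coefficients. The norm in $\Lip(X,\R^m)$ is $\|f\|=\|f\|_\infty+\Lip f$. Replacing $\dist$ by $\min\{\dist,1\}$ changes neither the Hausdorff measures nor the topology of this space, so we always assume that $X$ is bounded. Positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{S2}

\subsection{Prevalence}\label{prev}
A Borel subset of a Banach space is \emph{shy} if some compactly supported probability measure vanishes on all its translates. A set is \emph{prevalent} if its complement is contained in a shy set. Prevalent sets are dense, and a countable intersection of prevalent sets is prevalent \cite{HSY}.

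We use one criterion. Let $\Phi:X\to\R^N$ be bounded and Lipschitz, and let $\cG\subset\Lip(X,\R^m)$ be Borel. If for every $g$ we have $g+P\circ\Phi\in\cG$ for almost all polynomial maps $P:\R^N\to\R^m$ of degree at most $d$, then $\cG$ is prevalent.

\subsection{Coverings}
Fix $s>0$.

\begin{definition}
A \emph{family} is a countable collection $\cF=\{(x_a,r_a)\}$ with $x_a\in X$ and $r_a=\delta_{j(a)}$, $j(a)\in\mathbb Z$. Its \emph{cost} is $|\cF|=\sum r_a^s$. It \emph{covers} $E$ if $E\subset\bigcup B(x_a,5r_a)$. It is \emph{$\Lambda$-sparse} if
$$
\sum_{x_a\in B(x,r),\ r_a\leq r}r_a^s\leq\Lambda r^s\qquad\text{for all }x\in X,\ r>0.
$$
\end{definition}

\begin{lemma}\label{cover}
\begin{itemize}
\item[(a)] If $\H^s_\infty(E)<\eps$, then $E$ is covered by a $6^s$-sparse family of cost at most $2^s\eps$.
\item[(b)] A set of $\sigma$-finite measure $\H^s$ is the union of a null set and countably many sets $E$ with the following property. There is $\Lambda$ such that for each $l$, $E$ is covered by a $\Lambda$-sparse family with cost at most $\Lambda$ and radii at most $\delta_l$.
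\end{itemize}
\end{lemma}

\begin{proof}
(a) Cover $E$ by non-empty sets $A_i$ with $\diam A_i\leq t_i$, where the $t_i$ are powers of $2$ and $\sum t_i^s\leq2^s\eps$. Let $\nu$ be the measure that puts mass $t_i^s$ at one point of each $A_i$. For $x\in E$ let $r(x)$ be the largest power $r$ of $2$ with $\nu(B(x,r))\geq r^s$. It exists because $\nu$ is finite and $x$ lies in some $A_i$. The $5r$-covering lemma selects disjoint balls $B(x_a,r_a)$, $r_a=r(x_a)$, that form a family covering $E$. Its cost is at most $\nu(X)$.

Suppose that $x_b\in B(x,r)$ and $r_b\leq r$. All balls counted in the definition of sparseness lie in $B(x_b,3r)$, so the sum is at most $\nu(B(x_b,3r))$. By the maximality of $r_b$ this is at most $(6r)^s$.

(b) It suffices to consider a set $A$ of finite measure. Let $\nu$ be the restriction of $\H^s$ to $A$. At almost every $x\in A$ the upper $s$-density of $\nu$ is positive and finite \cite[2.10.19]{Fe}. So, up to a null set, $A$ is the union of the sets $E_q$, $q\in\mathbb N$, of points such that $\nu(B(x,r))\leq qr^s$ for all $r$, and $\nu(B(x,\delta_j))\geq\delta_j^s/q$ for infinitely many $j$. Apply the $5r$-covering lemma to the latter balls with $j\geq l$. As above, we get a $3^sq^2$-sparse family of cost at most $q\nu(X)$.
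\end{proof}

\subsection{Embeddings}
The next lemma combines Bourgain's embedding theorem with the argument of Hunt and Kaloshin \cite{HK}.

\begin{lemma}\label{emb}
Let $\eta\in(0,1)$, and let $S_j\subset X$ be sets with $\#S_j\leq C2^{nj}$ for some $n>0$. There are $N$, $c>0$ and a Lipschitz map $\Phi:X\to[0,1)^N$ such that for all large $j$,
$$
|\Phi(x)-\Phi(x')|\geq c\,\delta_j^\eta\dist(x,x')\qquad\text{for }x,x'\in S_j.
$$
In particular, if $E\subset X$ has finite upper box dimension and $\theta\in(0,1)$, there is a Lipschitz map $\Phi:X\to[0,1)^N$ with
\begin{equation}\label{holder}
\dist(x,x')\leq C|\Phi(x)-\Phi(x')|^\theta\qquad\text{for }x,x'\in E.
\end{equation}
\end{lemma}

\begin{proof}
A metric space with $M$ points embeds with distortion $O(\log M)$ into a Euclidean space of dimension $O(\log M)$, by \cite{B85} and \cite{JL}. Hence there are maps $\Phi_j:S_j\to\R^{D_j}$, $D_j\leq Cj$, which do not decrease distances and are $Cj$-Lipschitz. Extend them coordinatewise to $Cj^{3/2}$-Lipschitz maps on $X$, translated so as to vanish at a common point.

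Let $N>2n/\eta$, let $G_j$ be independent standard Gaussian $N\times D_j$ matrices, and put $\Phi=\sum_jj^{-4}G_j\Phi_j$. Since $\E\|G_j\|\leq Cj^{1/2}$, the map $\Phi$ is almost surely Lipschitz. For distinct $x,x'\in S_j$, the coordinates of $\Phi(x)-\Phi(x')$ are independent centered Gaussians with standard deviation at least $j^{-4}\dist(x,x')$. The probability that $|\Phi(x)-\Phi(x')|<\delta_j^\eta\dist(x,x')$ for some pair in $S_j$ is therefore at most $C2^{2nj}(j^4\delta_j^\eta)^N$, which is summable. Apply the Borel--Cantelli lemma, then rescale and translate $\Phi$.

For \eqref{holder}, take $\eta=1-\theta$ and let $S_j$ be a $\delta_j$-net of $E$. Given $x,x'\in E$ with $t=\dist(x,x')>0$, choose $j$ with $\delta_j^\theta$ comparable to $c_1t$, where $c_1$ is a small constant. Passing to the nearest points of $S_j$ gives
$$
|\Phi(x)-\Phi(x')|\geq \tfrac12c\,\delta_j^\eta t-2\delta_j\Lip\Phi\geq\tfrac14c\,\delta_j^\eta t\geq c'\,t^{1/\theta}.\qedhere
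$$
\end{proof}

\subsection{Random polynomials}
From now on a \emph{random polynomial} has independent standard Gaussian coefficients. Its law has the same null sets as the Lebesgue measure, and on the unit ball it dominates a multiple of the Lebesgue measure.

\begin{lemma}\label{var}
Let $q$ be a scalar random polynomial on $\R^N$ of degree $2k-1$, and let $0<\rho\leq1$. Suppose that the sets $\{u_i,u_i'\}\subset[0,1]^N$, $1\leq i\leq k'$, $k'\leq k$, are at mutual distances at least $\rho$. We allow $u_i=u_i'$. Then, with $c=c(N,k)$, for all real $a_i,a_i'$,
$$
\E\Big(\sum_i a_iq(u_i)+a_i'q(u_i')\Big)^2\geq c\rho^{8k}\sum_i\big(|a_i+a_i'|^2+|u_i-u_i'|^2|a_i|^2\big).
$$
\end{lemma}

\begin{proof}
The left hand side is $\|L\|^2$, where $L$ is the linear functional in the parentheses. Fix $i$ and let $r=|u_i-u_i'|$. For $v\in\{u_i,u_i'\}$ put
$$
q_v(u)=\prod_w\Big\langle u-w,\frac{v-w}{|v-w|}\Big\rangle,
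$$
where $w$ runs over $u_l,u_l'$, $l\neq i$. This polynomial has degree at most $2k-2$ and bounded coefficients. It vanishes at all the points $w$, and $q_v(v)\geq\rho^{2k-2}$.

If $r>0$, testing $L$ on $q_{u_i}(u)\langle u-u_i',(u_i-u_i')/r\rangle$ gives $r|a_i|\leq C\rho^{2-2k}\|L\|$. For $v=u_i'$ we have
$$
L(q_v)=(a_i+a_i')q_v(v)+a_i\big(q_v(u_i)-q_v(u_i')\big).
$$
Hence $|a_i+a_i'|\leq C\rho^{2-2k}(\|L\|+r|a_i|)\leq C\rho^{4-4k}\|L\|$.
\end{proof}

\section{Fibers at a single scale}\label{S3}

Fix a continuous map $\Phi:X\to[0,1)^N$ and $\sigma>m$, and put $\kappa=\min\{\sigma-m,4\}$. Choose an integer $k>m/\kappa$, let $b=8k(m+3)$, and choose $\beta>0$ so small that
\begin{equation}\label{par}
\gamma:=\kappa-\frac mk-(b+2)\beta\geq2(N+1)\beta .
\end{equation}
We call such a pair $(k,\beta)$ \emph{admissible}. Note that $\beta<1/2$ and $(N+5)\beta\leq\kappa/2$.

A \emph{cell} is the preimage under $\Phi$ of a half-open dyadic cube in $[0,1)^N$. Its side $\ell(R)$ is the side of that cube. Two cells of the same side are \emph{separated} if the closures of their cubes are disjoint. The cells of side
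$$
\rho_j=2^{-\lfloor\beta j\rfloor}\in[\delta_j^\beta,2\delta_j^\beta)
$$
are called \emph{$j$-cells}. There are at most $\delta_j^{-N\beta}$ of them. They are much larger than $\delta_j$, the scale at which we look at the target.

Let $\phi_j(z)=(2\pi\delta_j^2)^{-m/2}\exp(-|z|^2/2\delta_j^2)$ on $\R^m$. Given a finite Borel measure $\mu$ on $X$, a bounded continuous $f:X\to\R^m$, and $j\geq1$, define
$$
D_j(A,y)=\int_A(\phi_j-\phi_{j-1})(f(x)-y)\,d\mu(x).
$$
For a $j$-cell $Q$ let
$$
S_j(Q,y)=\sum_{R\subset Q,\ \ell(R)\geq\delta_j}\ell(R)^{\kappa+m-\sigma}D_j(R,y)^2,
$$
where the sum runs over the cells of all dyadic subcubes of the indicated sizes. The weights are at least $1$.

\begin{definition}
A $j$-cell $Q$ is \emph{bad} at $y$ if $S_j(Q,y)>\delta_j^\gamma$, and \emph{good} otherwise. By $\cG_j(\mu)$ we denote the set of maps $f$ such that at no point $y$ with $|y|\leq j$ are there $k$ pairwise separated bad $j$-cells.
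\end{definition}

The set $\cG_j(\mu)$ is closed under uniform convergence. If $f\in\cG_j(\mu)$ and $|y|\leq j$, then at most $M:=3^Nk$ of the $j$-cells are bad at $y$. By \eqref{par},
\begin{equation}\label{good}
|D_j(A,y)|\leq\delta_j^\beta
\end{equation}
whenever $A$ is a union of good $j$-cells, or a cell of side at least $\delta_j$ contained in a good $j$-cell.

\begin{proposition}\label{key}
Assume that
\begin{equation}\label{frost}
\mu\big(\Phi^{-1}(B(u,r))\big)\leq\Lambda r^\sigma\qquad\text{for all }u\in\R^N,\ r\geq\delta_j.
\end{equation}
Let $f=g+P\circ\Phi$, where $g:X\to\R^m$ is bounded and continuous, and $P$ is a random polynomial map of degree $2k-1$. Then
\begin{equation}\label{prob}
\Prob\big(f\notin\cG_j(\mu)\big)\leq C(\Lambda\mu(X))^k\delta_j^\beta,
\end{equation}
and for every $y$, with the sum taken over all $j$-cells,
\begin{equation}\label{first}
\E\sum_QS_j(Q,y)\leq C\Lambda\mu(X)\,j^2\delta_j^{\gamma+m/k}.
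\end{equation}
The constant $C$ depends only on $N,m,\sigma,k,\beta$.
\end{proposition}

\begin{proof}
Write $\delta=\delta_j$. Let $T\subset\R^m$ be a cube of side $\delta$, and let $Q_1,\dots,Q_{k'}$, $k'\leq k$, be pairwise separated $j$-cells. We claim that
\begin{equation}\label{moment}
\E\prod_i\sup_{y\in T}S_j(Q_i,y)\leq\prod_i\big(C\Lambda\mu(Q_i)j^2\delta^{\kappa-b\beta}\big).
\end{equation}
Since $\kappa-b\beta=\gamma+m/k+2\beta$, the case $k'=1$ gives \eqref{first}. For \eqref{prob}, cover $\{|y|\leq j\}$ by $C(j/\delta)^m$ cubes $T$, apply Markov's inequality with $k'=k$, and sum over the cubes and the $k$-tuples of cells. The result is at most $C(\Lambda\mu(X))^kj^{m+2k}\delta^{2\beta k}$, which implies \eqref{prob}.

To prove \eqref{moment}, we first remove the supremum. We have $\phi_j-\phi_{j-1}=\omega*\phi_{j+1}$, where
$$
0\leq\widehat\omega(\xi)=e^{-3\delta^2|\xi|^2/8}-e^{-15\delta^2|\xi|^2/8}\leq\tfrac32\delta^2|\xi|^2e^{-3\delta^2|\xi|^2/8}.
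$$
Define $\widetilde S$ in the same way as $S_j$, with $\omega$ in place of $\phi_j-\phi_{j-1}$. If $y_T$ is the center of $T$, then $\phi_{j+1}(z-y)\leq C\phi_j(z-y_T)$ for $y\in T$. So Jensen's inequality yields
$$
\sup_{y\in T}S_j(Q,y)\leq C\int\widetilde S(Q,z)\phi_j(z-y_T)\,dz .
$$
It is therefore enough to estimate $\E\prod_i\widetilde S(Q_i,z_i)$, uniformly in $z_1,\dots,z_{k'}$.

Expand the squares in $\widetilde S$ as double integrals. Let $x_i,x_i'\in Q_i$ and $r_i=|\Phi(x_i)-\Phi(x_i')|$. Apply Fourier inversion to each factor $\omega$, and Lemma~\ref{var} to each coordinate of $P$. The map $g$ and the points $z_i$ contribute only factors of modulus one. With $\tau=c\,\delta^{4k\beta}\leq1$ we obtain
$$
\Big|\E\prod_i\omega(f(x_i)-z_i)\,\omega(f(x_i')-z_i)\Big|\leq\prod_iI(r_i),
$$
where
$$
I(r)=\iint\widehat\omega(\xi)\,\widehat\omega(\xi')\,e^{-\tau^2(|\xi+\xi'|^2+r^2|\xi|^2)}\,d\xi'\,d\xi .
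$$
Use $\widehat\omega(\xi')\leq3\delta^2(|\xi|^2+|\xi+\xi'|^2)$ and integrate in $\xi'$. For $r\leq\sqrt N$ this gives
\begin{align*}
I(r)&\leq C\tau^{-m-2}\delta^4\int|\xi|^2(1+|\xi|^2)\,e^{-(3\delta^2/8+\tau^2r^2)|\xi|^2}\,d\xi\\
&\leq C\tau^{-2m-6}\frac{\delta^4}{(\delta+r)^{m+4}}\leq C\delta^{-b\beta}\frac{\delta^4}{(\delta+r)^{m+4}} .
\end{align*}
Finally, let $R$ be a cell of side $\delta_h$, $0\leq h\leq j$. A decomposition into dyadic annuli and \eqref{frost} show that
\begin{align*}
\iint_{R\times R}\frac{\delta^4\,d\mu(x)\,d\mu(x')}{(\delta+|\Phi(x)-\Phi(x')|)^{m+4}}
&\leq C\Lambda\mu(R)\sum_{l=h}^j\delta^4\delta_l^{\sigma-m-4}\\
&\leq C\Lambda\mu(R)\,j\,\ell(R)^{\sigma-m-\kappa}\delta^\kappa .
\end{align*}
The power of $\ell(R)$ cancels the weight in $\widetilde S$. Summing over the at most $j+1$ generations of cells $R\subset Q_i$, for each $i$, we get \eqref{moment}.
\end{proof}

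\section{Proof of Theorem~\ref{A}}\label{S4}

We prove a more general statement. Assume that $\Phi:X\to[0,1)^N$ is Lipschitz and satisfies \eqref{holder} on all of $X$, with $0<\theta\leq1$ and $\sigma:=\theta s>m$. Fix an admissible pair $(k,\beta)$. Polynomials in this section have degree at most $2k-1$.

\begin{proposition}\label{gen}
\begin{itemize}
\item[(a)] Inequality \eqref{max} holds for all $E\subset X$ and $g\in\Lip(X,\R^m)$, with $g+P\circ\Phi$ in place of $g+P$. Here $p$ does not depend on $E$ or $g$, and $C$ does not depend on $E$ and depends on $g$ only through $\|g\|$.
\item[(b)] If $\H^s(E)$ is zero (respectively, $\sigma$-finite), there is a Borel set $\cG\subset\Lip(X,\R^m)$ such that $g+P\circ\Phi\in\cG$ for every $g$ and almost every $P$, and every fiber of every $f\in\cG$ meets $E$ in a set of zero (respectively, $\sigma$-finite) measure $\H^{s-m}$.
\end{itemize}
\end{proposition}

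Theorem~\ref{A} is the case $X=[0,1]^n$, $\Phi(x)=x/2$, $\theta=1$, $k=\lfloor m/\kappa\rfloor+1$.

Given a $\Lambda$-sparse family $\cF$, let $\mu_j$ be the measure that puts mass $r_a^s$ at $x_a$ for each $a$ with $r_a\leq\delta_j$. By \eqref{holder}, the set $\Phi^{-1}(B(u,r))$ has diameter at most $Cr^\theta$. Hence $\mu_j$ satisfies \eqref{frost} with the constant $C\Lambda$. Put
$$
\cG(\cF,j_0)=\bigcap_{j>j_0}\cG_j(\mu_j).
$$
By \eqref{prob},
\begin{equation}\label{fail}
\Prob\big(g+P\circ\Phi\notin\cG(\cF,j_0)\big)\leq C(\Lambda|\cF|)^k\delta_{j_0}^\beta .
\end{equation}
The next lemma is deterministic. In it, bad $j$-cells are defined with respect to $\mu_j$.

\begin{lemma}\label{tel}
Let $\cF$ cover $E$ and have radii at most $\delta_{j_0}$. Let $f\in\cG(\cF,j_0)$, $\|f\|\leq L\leq j_0$, and $y\in f(X)$. For $j>j_0$ let $W_j$ be the closed $5\delta_j$-neighborhood of the union of the $j$-cells that are bad at $y$. Then $W_j$ is the union of at most $M$ sets of diameter at most $C\delta_j^{\theta\beta}$, and $E\cap f^{-1}(y)\setminus\bigcup_jW_j$ is covered by a subfamily of the balls $B(x_a,5r_a)$ for which
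$$
\sum r_a^{s-m}\leq C_L\big(\delta_{j_0}^{-m}|\cF|+\delta_{j_0}^\beta\big).
$$
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{holder}. Let $A_J$ be the complement of the union of all bad $j$-cells with $j_0<j\leq J$. Thus $A_{j_0}=X$, the sets $A_J$ decrease, and $A_J$ is a union of good $J$-cells for $J>j_0$. Writing $J_a=\min\{J,j(a)\}$, put
$$
T_J=\sum_{a:\ x_a\in A_{J_a}}r_a^s\,\phi_{J_a}(f(x_a)-y).
$$
The terms with $j(a)<J$ are the same in $T_J$ and $T_{J-1}$. Since $\phi_{J-1}\geq0$, \eqref{good} gives
\begin{align*}
T_J-T_{J-1}&=\int_{A_J}\phi_J(f-y)\,d\mu_J-\int_{A_{J-1}}\phi_{J-1}(f-y)\,d\mu_J\\
&\leq D_J(A_J,y)\leq\delta_J^\beta .
\end{align*}
Also $T_{j_0}\leq C\delta_{j_0}^{-m}|\cF|$. Letting $J\to\infty$ we obtain
$$
\sum_{a:\ x_a\in A_{j(a)}}r_a^s\,\phi_{j(a)}(f(x_a)-y)\leq C\big(\delta_{j_0}^{-m}|\cF|+\delta_{j_0}^\beta\big).
$$
If $x_a\notin A_{j(a)}$, then $B(x_a,5r_a)\subset W_j$ for some $j\leq j(a)$. If $B(x_a,5r_a)$ meets $f^{-1}(y)$, then $|f(x_a)-y|\leq5Lr_a$, so $\phi_{j(a)}(f(x_a)-y)\geq c_Lr_a^{-m}$. The lemma follows.
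\end{proof}

With $\eta=\min\{\beta,\theta\beta(s-m)\}$, the assumptions of Lemma~\ref{tel} thus imply
\begin{equation}\label{content}
\sup_y\H^{s-m}_\infty(E\cap f^{-1}(y))\leq C_L\big(\delta_{j_0}^{-m}|\cF|+\delta_{j_0}^\eta\big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{gen}]
(a) Choose $L$ with $\|g+P\circ\Phi\|\leq L$ for $|P|\leq1$, and let $\eps>\H^s_\infty(E)$. We show that the integral is at most $C\eps$ for $p=2s/\eta$. The integrand is bounded, so we may assume that $\eps$ is small.

Take $\cF$ from Lemma~\ref{cover}(a), and choose $j_0$ with $\delta_{j_0}\leq\eps^{1/(2s)}<2\delta_{j_0}$. For small $\eps$ we have $j_0\geq L$ and $r_a\leq2\eps^{1/s}\leq\delta_{j_0}$. If $g+P\circ\Phi\in\cG(\cF,j_0)$, then \eqref{content} bounds the supremum by $C(\eps^{1/2}+\eps^{\eta/(2s)})\leq C\eps^{1/p}$. By \eqref{fail}, the remaining $P$ in the unit ball form a set of measure at most $C\eps$. This proves (a).

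(b) By Lemma~\ref{cover} we may assume that $E$ is covered by $\Lambda$-sparse families $\cF_l$, $l\geq1$, with radii at most $\delta_l$ and cost at most $\Lambda$. If $E$ is null, we may assume in addition that $|\cF_l|\to0$. Let
$$
\cG=\limsup_{j_0\to\infty}\ \limsup_{l\to\infty}\ \cG(\cF_l,j_0).
$$
This set is Borel, and \eqref{fail} shows that $g+P\circ\Phi\in\cG$ almost surely. Let $f\in\cG$, $y\in f(X)$, and $F=E\cap f^{-1}(y)$. If $E$ is null, let first $l\to\infty$ and then $j_0\to\infty$ in \eqref{content}, along suitable subsequences. We get $\H^{s-m}_\infty(F)=0$.

In the general case, fix $j_0\geq\|f\|$ such that $f\in\cG(\cF_l,j_0)$ for infinitely many $l$. For these $l$, Lemma~\ref{tel} gives sets $W_j^l$. For each $j$ there are only finitely many possibilities for $W_j^l$. After passing to a diagonal subsequence, $W_j^l=W_j$ for all sufficiently large $l$, depending on $j$. The set $W=\bigcup_{j>j_0}W_j$ satisfies $\H^{s-m}_\infty(W)\leq C\delta_{j_0}^\eta$.

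For any $J$ and all large $l$, the set $F\setminus W$ is covered by the balls from Lemma~\ref{tel} and by the sets $W_j^l$ with $j>J$. The mesh of this covering tends to zero as $J,l\to\infty$, and the sum of the $(s-m)$-th powers of the diameters stays bounded. Hence $\H^{s-m}(F\setminus W)<\infty$. Since $j_0$ can be arbitrarily large, $F$ is the union of countably many sets of finite measure and a set of zero content.
\end{proof}

\section{Upper bounds in metric spaces}\label{S5}

\begin{proof}[Proof of Theorem~\ref{B}(b)]
The set $E$ is a countable union of sets of finite upper box dimension, so we may assume that it is one such set. Choose $\theta<1$ with $\theta s>m$, and take $\Phi:X\to[0,1)^N$ satisfying \eqref{holder} on $E$. Apply Proposition~\ref{gen}(b) to the metric space $E$. The maps $f\in\Lip(X,\R^m)$ whose restriction to $E$ lies in $\cG$ form a Borel set that satisfies the criterion of Section~\ref{prev}.
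\end{proof}

For part (a) we can afford to lose a small power of the scale, and a counting argument replaces Proposition~\ref{key}.

\begin{proof}[Proof of Theorem~\ref{B}(a)]
Fix $s>\dim E$ and $t>\max\{s-m,0\}$. It suffices to show that for a prevalent $f$ all fibers meet $E$ in $\H^t$-null sets.

For each $l\geq1$ cover $E$ by balls whose radii are powers of $2$ and satisfy $\sum r^s\leq2^{-l}$. Let $S_j$ be the set of centers of all these balls of radius $\delta_j$. Then $\#S_j\leq\delta_j^{-s}$, and every point of $E$ lies in $E_j:=\bigcup_{x\in S_j}B(x,\delta_j)$ for infinitely many $j$.

Choose $k\geq2$ such that $t_0:=s-m+(m+1)/k<t$, and put $\eta=1/(16mk^2)$. Take $\Phi$ from Lemma~\ref{emb} for these $S_j$ and $\eta$. Call a tuple $(x_1,\dots,x_k)\in S_j^k$ \emph{spread} if its points are at mutual distances at least $\delta_j^\eta$. Call it \emph{aligned} if $|f(x_i)-f(x_1)|\leq2j\delta_j$ for all $i$.

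Let $f=g+P\circ\Phi$, with $P$ random of degree $2k-1$. For large $j$, the images under $\Phi$ of the points of a spread tuple are $c\delta_j^{2\eta}$-separated. By Lemma~\ref{var} with $u_i=u_i'$, the covariance of the Gaussian vector $(f(x_i)-f(x_1))_{i=2}^k$ is at least $c\delta_j^{16k\eta}$ times the identity. The probability that the tuple is aligned is thus at most
$$
C\big(j\delta_j^{1-8k\eta}\big)^{m(k-1)}\leq Cj^{mk}\delta_j^{m(k-1)-1/2}.
$$
The expected number of spread aligned tuples is at most $Cj^{mk}\delta_j^{-kt_0+1/2}$. By the Borel--Cantelli lemma, almost surely their number is at most $\delta_j^{-kt_0}$ for all large $j$. This is a Borel condition on $f$, so it is prevalent.

Suppose that $f$ satisfies this condition, $j\geq\Lip f$ is large, and $y\in\R^m$. Let $Z=\{x\in S_j:|f(x)-y|\leq j\delta_j\}$. Some $k-1$ or fewer balls of radius $\delta_j^\eta$ cover all but at most $\delta_j^{-t_0}$ points of $Z$. Otherwise, choosing points of $Z$ one after another would produce more than $\delta_j^{-kt_0}$ spread aligned tuples. The set $E_j\cap f^{-1}(y)$ lies within distance $\delta_j$ of $Z$, so
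$$
\H^t_\infty(E_j\cap f^{-1}(y))\leq k(4\delta_j^\eta)^t+2^t\delta_j^{t-t_0}.
$$
The right hand side is summable in $j$. Therefore $\H^t(E\cap f^{-1}(y))=0$.
\end{proof}

\section{Large fibers}\label{S6}

So far we have used only that discarding bad cells cannot increase the mass near a fiber. Now we show that it does not decrease the mass by much.

\begin{proposition}\label{lower}
Let $K\subset X$ be compact, $\Phi:X\to[0,1)^N$ Lipschitz, and $\sigma>m$. Let $\mu$ be a finite Borel measure on $K$ that satisfies \eqref{frost} for all $r>0$. For a prevalent $f\in\Lip(X,\R^m)$ there is an open set $U$ such that $\mu(K\setminus f^{-1}(U))=0$ and $\dim(K\cap f^{-1}(y))\geq\sigma-m$ for every $y\in U$.
\end{proposition}

\begin{proof}
Fix an admissible pair $(k,\beta)$. Fix also a sequence of admissible pairs $(k_q,\beta_q)$ with $\beta_q\leq\beta$ such that
$$
\eps_q:=\kappa-\gamma_q+N\beta_q\leq\kappa/2\qquad\text{and}\qquad\eps_q\to0.
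$$
Objects built from $(k_q,\beta_q)$ carry the index $q$. Their cells of side $\rho_j^q$ are called $(j,q)$-cells. Note that $\rho_j^q\geq\rho_j$. Put $\Sigma_j(y)=\delta_j^{-\gamma}\sum_QS_j(Q,y)$. By Proposition~\ref{key}, the following Borel conditions hold for a prevalent $f$:
\begin{itemize}
\item[(i)] $f\in\cG_j(\mu)$ for all large $j$ and, for each $q$, $f\in\cG_j^q(\mu)$ for all large $j$;
\item[(ii)] $\sum_j\int_{|y|\leq j}\Sigma_j(y)\,dy<\infty$.
\end{itemize}
Fix such an $f$.

\smallskip
\noindent{\sc Step 1.} \emph{The choice of $U$.}
Let $h_j=\phi_j*f_\#\mu$. By the Cauchy--Schwarz inequality and \eqref{par},
$$
|h_j(y)-h_{j-1}(y)|^2=D_j(X,y)^2\leq\delta_j^{2\beta}\Sigma_j(y).
$$
By (ii), $h_j$ converges in $L^2_{\rm loc}$ and almost everywhere, so $f_\#\mu$ is absolutely continuous. Hence for $f_\#\mu$-almost every $y_0$ we have $\lim h_j(y_0)>0$ and $\Sigma_j(y_0)\to0$. It is enough to prove the dimension bound in a neighborhood of such a point.

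Choose $c_0>0$ and $j_0>|y_0|+1$ so that $f\in\cG_j(\mu)$, $h_j(y_0)>c_0$ and $\Sigma_j(y_0)<1$ for all $j\geq j_0$. Let $j_1\geq j_0/\beta$ be a large integer, to be fixed in Step~3. By continuity, all $y$ in a neighborhood of $y_0$ satisfy $|y|\leq j_0$, $h_{j_1}(y)>c_0$, and $\Sigma_j(y)<1$ for $j_0\leq j\leq j_1$. In particular, for these $j$ no $j$-cell is bad at $y$. Fix such a $y$, and abbreviate $\phi_j(f(\cdot)-y)$ to $\phi_j$ and $D_j(A,y)$ to $D_j(A)$.

\smallskip
\noindent{\sc Step 2.} \emph{Small cells carry little mass.}
Let $A_J$ be the complement of the union of the bad $j$-cells with $j_0<j\leq J$. Let $Q$ be a cell of side $\delta_i$, where $j_0\leq i\leq J$. For $l>i$ the set $Q\cap A_l$ is either a union of good $l$-cells, possibly empty, or the cell $Q$ itself inside a good $l$-cell. So \eqref{frost} and \eqref{good} give
\begin{equation}\label{small}
\int_{Q\cap A_J}\phi_J\,d\mu\leq\int_Q\phi_i\,d\mu+\sum_{l=i+1}^J|D_l(Q\cap A_l)|\leq C\delta_i^{\sigma-m}+C\delta_i^\beta\leq C\ell(Q)^\beta .
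\end{equation}
The constant depends neither on $y$ nor on $j_1$.

\smallskip
\noindent{\sc Step 3.} \emph{Mass survives.}
Fix $q$ and a large integer $j_2\geq\max\{j_1,j_0/\beta_q\}$ such that $f\in\cG_j^q(\mu)$ for $j>j_2$. Let $A_J'$ be obtained from $A_J$ by removing the bad $(j,q)$-cells with $j_2<j\leq J$. It is still a union of good $J$-cells. Let $\nu_J$ be the measure $\chi_{A_J'}\phi_J\,\mu$, and let $T_J$ be its mass. Then $T_{j_1}=h_{j_1}(y)>c_0$, and for $J>j_1$,
$$
T_J-T_{J-1}=D_J(A_J')-\int_{A_{J-1}'\setminus A_J'}\phi_{J-1}\,d\mu .
$$
By \eqref{good}, the sequence $T_J$ is bounded. The last integral is estimated by applying \eqref{small}, with $J-1$ in place of $J$, to each of the at most $M$ bad $J$-cells and, if $J>j_2$, to each of the at most $M_q$ bad $(J,q)$-cells. Consequently
$$
T_J\geq c_0-C\sum_{j>j_1}M\rho_j^\beta-C\sum_{j>j_2}M_q(\rho_j^q)^\beta .
$$
We fix $j_1$, independently of $y$ and $q$, so that the first subtracted term is at most $c_0/4$. Then we fix $j_2$ so that the same holds for the second. Thus $T_J\geq c_0/2$ for all $J\geq j_1$. A subsequence of $\nu_J$ converges weakly to a non-zero measure $\nu$ on $K$. It is supported in $f^{-1}(y)$, because the Gaussian kernels tend to zero uniformly away from the origin.

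\smallskip
\noindent{\sc Step 4.} \emph{The dimension of $\nu$.}
Let $j_2\leq i\leq J$ and $r=\delta_i$, and let $R$ run over the cells of side $r$. We have
\begin{equation}\label{mink}
\nu_J(R)\leq\nu_i(R)+\sum_{l=i+1}^J|D_l(R\cap A_l')| .
\end{equation}
Since $\nu_i(R)\leq Cr^{\sigma-m}$ and $T_i$ is bounded, $\sum_R\nu_i(R)^2\leq Cr^{\sigma-m}$.

For $l>i$, the set $A_l'$ lies in the union of the good $(l,q)$-cells. The sum of $S_l^q(Q,y)$ over those cells is at most $\delta_l^{\gamma_q-N\beta_q}=\delta_l^{\kappa-\eps_q}$. If $r\leq\rho_l$, each $R$ is contained in $A_l'$ or disjoint from it, and hence
$$
\sum_RD_l(R\cap A_l')^2\leq r^{\sigma-m-\kappa}\delta_l^{\kappa-\eps_q}.
$$
If $r>\rho_l$, we split $R\cap A_l'$ into at most $\delta_l^{-N\beta}$ cells of side $\rho_l$ and use the Cauchy--Schwarz inequality. Since $\kappa-\eps_q-N\beta\geq5\beta$ and $\delta_l^\beta<r$, we get
$$
\sum_RD_l(R\cap A_l')^2\leq r^{\sigma-m-\kappa}\delta_l^{5\beta}\leq r^{\sigma-m}\delta_l^\beta .
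$$
Minkowski's inequality applied to \eqref{mink} now gives $\sum_R\nu_J(R)^2\leq Cr^{\sigma-m-\eps_q}$, uniformly in $J$. Passing to the weak limit,
$$
(\nu\times\nu)\{(x,x'):|\Phi(x)-\Phi(x')|<r\}\leq Cr^{\sigma-m-\eps_q}
$$
for all small dyadic $r$. Thus $\Phi_\#\nu$ has finite $t$-energy for $0<t<\sigma-m-\eps_q$. Since $\Phi$ is Lipschitz, $\dim(K\cap f^{-1}(y))\geq\sigma-m-\eps_q$. It remains to let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The first assertion is a case of Theorem~\ref{B}(b), and it implies that all fibers have dimension at most $s-m$. For the lower bound let $\Phi$ be a similarity that maps $X$ into $[0,1)^n$. By the density theorem, almost all of $X$ is covered by the Borel sets
$$
X_q=\{x\in X:\H^s(X\cap B(x,r))\leq qr^s\text{ for all }r>0\},\qquad q\in\mathbb N.
$$
The restriction of $\H^s$ to $X_q$ satisfies \eqref{frost} with $\sigma=s$. Apply Proposition~\ref{lower} to each of these measures and take the union of the open sets.
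\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(c)]
We use the following theorem of Balka and Keleti \cite{BK}, which rests on \cite{MN} and \cite{KMZ}. If $E$ and $\Gamma$ are compact metric spaces and $\dim E$ exceeds the upper box dimension of $\Gamma$, then some compact $K\subset E$ admits a Lipschitz map onto $\Gamma$.

Given a rational $\sigma\in(m,\dim E)$, let $\Gamma\subset[0,1/2]^N$ be a strongly separated self-similar set of dimension $\sigma$. Take a Lipschitz surjection $\Phi:K\to\Gamma$, and extend it coordinatewise to a Lipschitz map $X\to[0,1/2]^N$. Since $K$ is compact, the natural probability measure on $\Gamma$ equals $\Phi_\#\mu$ for some probability measure $\mu$ on $K$, and $\mu$ satisfies \eqref{frost}. Proposition~\ref{lower} gives a non-empty open set of fibers of dimension at least $\sigma-m$. Now intersect the prevalent sets over all such $\sigma$.
\end{proof}

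\section{Proof of Theorem~\ref{C}}\label{S7}

The space is the product of a thick null subset of the line and an infinite product of Hamming cubes. Products of finite graphs were used to construct pathological Hausdorff measures by Davies and Rogers \cite{DR}. The subset of the line is built from the following lemma, a standard consequence of thickness.

\begin{lemma}\label{thick}
Given $M\in\mathbb N$ and $w,\eps>0$, there are $w'>0$ and a closed set $F\subset\R$ with the following properties. The set $F\cap[-1,1]$ is a finite union of closed intervals, possibly degenerate, of total length at most $\eps$. If $J$ is a closed interval of length $w$, and $u_1,\dots,u_M:J\to\R$ have all difference quotients in $[1/2,2]$, then on some closed subinterval of length $w'$ all the $u_a$ stay at distance at least $w'$ from $\R\setminus F$.
\end{lemma}

\begin{proof}
Let $b=25M$. Choose integers $0\leq l_0<l_1$ with $b^{-l_0}\leq w$ and $2(1-1/b)^{l_1-l_0}\leq\eps$. Let $F$ be the complement of the gaps $(hb^{-l},hb^{-l}+b^{-l-1})$, where $h\in\mathbb Z$ and $l_0\leq l<l_1$. Put $w'=b^{-l_1}$.

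Suppose that $J_l\subset J$ has length $b^{-l}$. Enlarge each gap of generation $l$ by $b^{-l-1}$ on both sides. Each $u_a(J_l)$ meets at most $3$ enlarged gaps, and the preimage of each of them meets at most $8$ of the $b$ equal parts of $J_l$. Since $24M<b$, on one part $J_{l+1}$ all the $u_a$ avoid the enlarged gaps. Start with any $J_{l_0}$ and stop at $J_{l_1}$.
\end{proof}

Let $\alpha=s-1$. We choose integers $n_1,n_2,\ldots$ inductively and write
$$
N_0=1,\qquad N_i=2^{n_1+\dots+n_i},\qquad r_{i+1}=N_i^{-1/\alpha},\qquad w_0=1/2.
$$
At stage $i$, Lemma~\ref{thick} with $M=N_{i-1}$, $w=w_{i-1}$ and $\eps=1/i$ gives a set $F_i$ and a number $w_i$. Let $L_i$ be the number of intervals in $F_i\cap[-1,1]$. Then take $n_i$ so large that
$$
r_{i+1}\leq \frac{r_i}{n_i},\qquad e^{-n_i/8}\leq n_i^{-\alpha},\qquad L_ir_{i+1}\leq\frac1i,\qquad \frac{2}{w_i\sqrt{n_i}}\leq2^{-i-1}.
$$
Let $Z=\prod_i\{0,1\}^{n_i}$ with the metric $\max_ir_i\,H(z_i,z_i')$, where $H$ is the fraction of positions in which two strings differ. Let $\nu$ be the uniform probability measure on $Z$. An \emph{$i$-cylinder} is obtained by fixing $z_1,\dots,z_i$. There are $N_i$ of them, each of diameter $r_{i+1}$. Define
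$$
X=\Big([-1,1]\cap\bigcap_iF_i\Big)\times Z,
$$
with the sum metric. This space is compact.

The space $X$ is covered by $N_i\big(2/(ir_{i+1})+L_i\big)$ sets of diameter at most $2r_{i+1}$. Since $N_ir_{i+1}^\alpha=1$, this gives $\H^s_\infty(X)\leq3\cdot2^s/i$. Hence $\H^s(X)=0$.

Next we show that
\begin{equation}\label{ball}
\nu(B(z,r))\leq(4r)^\alpha\qquad\text{for all }z\in Z,\ r>0.
\end{equation}
We may assume that $r_{i+1}\leq r<r_i$ for some $i$. Put $\lambda=r/r_i\geq2^{-n_i/\alpha}$. The ball lies in one $(i-1)$-cylinder, so its measure is at most $r_i^\alpha V$, where $V$ is the relative size of a Hamming ball of radius $\lambda$ in $\{0,1\}^{n_i}$. If $\lambda<1/n_i$, then $V=2^{-n_i}\leq\lambda^\alpha$. If $1/n_i\leq\lambda\leq1/4$, then Hoeffding's inequality gives $V\leq e^{-n_i/8}\leq\lambda^\alpha$. If $\lambda>1/4$, then $V\leq(4\lambda)^\alpha$. This proves \eqref{ball}.

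Now let $f(t,z)=t+h(t,z)$, where $h\in\Lip(X,\R)$ and $\|h\|<1/4$. Extend $h$ to $\R\times Z$ so that $|h|\leq1/4$ and $\Lip h\leq1/4$. For each $y$ and $z$, the equation $t+h(t,z)=y$ has a unique solution $t=\tau_y(z)$. This solution is $1$-Lipschitz in $z$, its difference quotients in $y$ lie in $[1/2,2]$, and $|\tau_y(z)-y|\leq1/4$.

For an $(i-1)$-cylinder $Y$, let $u_Y(y)$ be the average of $\tau_y$ over the points of $Y$ whose coordinates after $z_i$ are zero. Changing one bit of $z_i$ changes $\tau_y$ by at most $1/n_i$. By the Efron--Stein inequality, the variance of $\tau_y$ over these points is at most $1/n_i$. The later coordinates change $\tau_y$ by at most $r_{i+1}\leq1/n_i$. Thus
\begin{equation}\label{conc}
\frac1{\nu(Y)}\int_Y|\tau_y-u_Y(y)|\,d\nu\leq\frac2{\sqrt{n_i}} .
\end{equation}
Starting with $J_0=[0,1/2]$, Lemma~\ref{thick} gives nested closed intervals $J_i$ of length $w_i$ such that on $J_i$ all the $N_{i-1}$ functions $u_Y$ stay at distance at least $w_i$ from $\R\setminus F_i$. Let $y\in\bigcap_iJ_i$. By \eqref{conc} and Markov's inequality,
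$$
\nu\{z:\tau_y(z)\notin F_i\}\leq2^{-i-1}\qquad\text{for every }i\geq1.
$$
So the set of $z$ with $(\tau_y(z),z)\in X$ has $\nu$-measure at least $1/2$. By \eqref{ball} it has positive measure $\H^{s-1}$. This set is the image of the level set $f^{-1}(y)\subset X$ under the $1$-Lipschitz projection onto $Z$. Therefore $\H^{s-1}(f^{-1}(y))>0$, and Theorem~\ref{C} is proved. \hfill$\Box$

\end{document}
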